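\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rsupp}{rsupp}
\DeclareMathOperator{\bias}{bias}

\title{The Complexity of Recognizing Minimal Codes and MRD Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}---In this paper, we determine the complexity of deciding whether a given linear code is minimal, with respect to both Hamming metric and rank metric, and whether a given rank metric code is maximum rank distance (MRD). The base field $\F_q$ is fixed and arbitrary, and all reductions are deterministic. For Hamming metric, we show that it is NP-hard to distinguish a non-minimal code from a code whose non-zero weights are almost equal. It follows that recognizing $r$-minimal codes and strong blocking sets is coNP-complete, and we prove the same for intersecting codes. For rank metric codes over $\F_{q^m}/\F_q$, hardness appears already in bounded dimension. Recognizing MRD codes is coNP-complete in each fixed dimension $k\geqslant2$, and for each fixed $h\geqslant2$, it is NP-hard to distinguish an MRD code of distance $h+1$ from a code of distance $2$. Recognizing $r$-minimal codes takes polynomial time if $k\leqslant r+1$ or if $m$ is fixed, and is coNP-complete for each fixed $k\geqslant r+2$. Finally, we prove that every scattered subspace is a section of an explicit maximum scattered subspace, and deduce that recognizing maximum scattered subspaces is coNP-complete as well.

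\section{Introduction}

A linear code is minimal if the support of a non-zero codeword never contains the support of a codeword linearly independent of it. Minimal codewords entered cryptography through Massey's secret sharing scheme \cite{Mas}, and binary minimal codes coincide with the intersecting codes studied by Cohen and Lempel in \cite{CL}. A good part of the literature asks how one can tell that a code is minimal. In \cite{AB}, Ashikhmin and Barg gave a sufficient condition in terms of the smallest and the largest weight. In \cite{DHZ}, Ding, Heng and Zhou gave a necessary and sufficient condition for binary codes in terms of the weights of pairs of codewords. Later, minimal codes were identified with strong blocking sets in \cite{ABN,TQLZ}, and ternary minimal codes were identified with linear trifferent codes in \cite{BDGP}. Each of these criteria quantifies over exponentially many codewords or hyperplanes.

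The situation is similar for rank metric codes, which go back to Delsarte \cite{Del} and Gabidulin \cite{Gab}. The known tests for the MRD property run over exponentially many matrices with entries in the base field (see \cite{Gab,HM}). Two-dimensional MRD codes correspond to scattered subspaces of a plane (see \cite{BL,She}), and the classification of maximum scattered subspaces is a well known problem of finite geometry. Minimal rank metric codes were introduced by Alfarano, Borello, Neri and Ravagnani in \cite{ABNR}. In \cite{BMN}, Bartoli, Marino and Neri characterized them by the second generalized rank weight, and in \cite{XKH}, Xu, Kan and Han extended this criterion to $r$-minimal codes, where codewords are replaced by $r$-dimensional subcodes. Again, none of the criteria gives an efficient test.

The complexity of the minimum distance is much better understood. Vardy proved in \cite{Var} that computing the minimum Hamming distance is NP-hard, and recognizing MDS codes is coNP-complete when the dimension is unbounded and the field is large (see \cite{Kha,OW}). For codes that are linear over the extension field, Gaborit and Z\'emor proved in \cite{GZ} that the minimum rank distance is NP-hard under randomized reductions. More recently, Gandikota, Jha and Venkitesh proved in \cite{GJV} that this problem and syndrome decoding are NP-hard at every rate. The rank metric results in \cite{GZ,GJV} start from Hamming metric instances, which are easy once the dimension, the redundancy or the distance is bounded. As far as we know, it has remained open whether minimality can be tested efficiently in either metric, and whether the MRD property can be tested efficiently in a fixed dimension, as the MDS property can.

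In this paper, we answer these questions in the negative, unless $\mathrm{P}=\mathrm{NP}$. Since the problems turn out to be coNP-complete, the classes in question do not even admit polynomial size certificates of membership, unless $\mathrm{NP}=\mathrm{coNP}$. Our results are arranged as follows.

In Section 3, we prepare the common source of all the reductions, namely, spaces of matrices that either contain a matrix of rank one or have large minimum rank over every extension field (Theorem \ref{gap}). This gap is not new in spirit (Remark \ref{gapcredit}). We then convert large minimum rank into linear independence over a function field (Proposition \ref{local}).

In Section 4, we treat Hamming metric. In Section 4.1, we show that non-minimal codes cannot be told efficiently from almost constant weight codes (Theorem \ref{ham}), which settles the complexity of $r$-minimality, of the Ashikhmin--Barg condition and of strong blocking sets (Corollary \ref{hamcor}). In Section 4.2, we deal with intersecting codes over every finite field (Theorem \ref{inter}).

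In Section 5, we treat rank metric. In Section 5.1, we prove that recognizing MRD codes is coNP-complete for each fixed dimension or redundancy at least $2$ (Theorem \ref{core}, Corollary \ref{mrd}), and that so is recognizing Sidon spaces (Proposition \ref{sidon}). In Section 5.2, we determine the complexity of $r$-minimality for every pair $(k,r)$ (Theorem \ref{rmin}). In Section 5.3, we embed an arbitrary scattered subspace in a maximum scattered subspace (Theorem \ref{embed}) and derive the corresponding hardness result (Corollary \ref{maxsc}).

\section{Preliminaries}

We fix a finite field $\F$ with $q$ elements and a non-trivial additive character $\psi$ of $\F$. For a field $R$, we write $A\leqslant_R X$ when $A$ is an $R$-subspace of $X$, and $\langle S\rangle_R$ for the $R$-span of $S$. In matrix products, codewords and messages are rows and all other vectors are columns. The standard inner product is written $u\cdot v$. An $[n,k]$ code is a $k$-dimensional subspace of $R^n$.

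\subsection{Hamming metric codes}

The support $\chi(D)$ of $D\subseteq\F^n$ is the set of positions at which some element of $D$ is non-zero. For $c\in\F^n$, we put $\bias(c)=\frac1n\sum_{i=1}^n\psi(c_i)$.

\begin{definition}\label{hamdef}
Let $C\leqslant_\F\F^n$, $r\in\mathbb Z^+$ and $\varepsilon>0$.

\textbf{(1)} $C$ is $r$-minimal if any two $r$-dimensional subcodes $B,D$ with $\chi(B)\subseteq\chi(D)$ are equal. A $1$-minimal code is called minimal.

\textbf{(2)} $C$ is intersecting if the supports of any two non-zero codewords meet.

\textbf{(3)} $C$ is $\varepsilon$-balanced if $|\bias(c)|\leqslant\varepsilon$ for all non-zero $c\in C$.
\end{definition}

Part (1) is equivalent to the definition given in \cite{XKH} (see \cite[Theorem 3.3]{XKH}). The first part of the next lemma is a special case of \cite[Corollary 3.3]{XKH}.

\begin{lemma}\label{bal}
Let $C\leqslant_\F\F^n$ and $r\in\mathbb Z^+$.

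\textbf{(1)} If $C$ is not minimal and $\dim_\F(C)\geqslant r+1$, then $C$ is not $r$-minimal.

\textbf{(2)} If $C$ is $\varepsilon$-balanced, then every $j$-dimensional subcode $D$ satisfies
\begin{equation}\label{suppsize}
\bigl|\,|\chi(D)|/n-(1-q^{-j})\bigr|\leqslant\varepsilon.
\end{equation}
If in addition $2\varepsilon<q^{-r-1}$, then $C$ is $r$-minimal.
\end{lemma}

\begin{proof}
\textbf{(1)} Take independent $f,g\in C$ with $\chi(\{f\})\subseteq\chi(\{g\})$, and extend them to independent codewords $f,g,e_2,\dots,e_r$. Then $B=\langle f,e_2,\dots,e_r\rangle_\F$ and $D=\langle g,e_2,\dots,e_r\rangle_\F$ are distinct, and $\chi(B)\subseteq\chi(D)$.

\textbf{(2)} The average of $\psi(c_i)$ over $c\in D$ is $0$ if $i\in\chi(D)$, and is $1$ otherwise. Hence $1-|\chi(D)|/n=q^{-j}\sum_{c\in D}\bias(c)$, which gives (\ref{suppsize}). Now suppose that $B\neq D$ are $r$-dimensional and $\chi(B)\subseteq\chi(D)$. Then $B+D$ has dimension at least $r+1$ and has the same support as $D$. By (\ref{suppsize}), we get $2\varepsilon\geqslant q^{-r}-q^{-r-1}\geqslant q^{-r-1}$, a contradiction.
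\end{proof}

We also need the small-bias sets of Alon, Goldreich, H\aa stad and Peralta \cite{AGHP}.

\begin{lemma}\label{small}
Fix $\delta>0$. Given $t$, one can construct in time polynomial in $t$ a multiset $\Omega\subseteq\F^t$ such that the following two statements hold for a uniformly random $a\in\Omega$:

\textbf{(1)} For every non-zero $y\in\F^t$, the mean of $\psi(a\cdot y)$ has absolute value at most $\delta$;

\textbf{(2)} For every matrix $X$ over $\F$ with $t$ columns and every vector $y$, it holds that $\Pr[Xa=y]\leqslant q^{-\rank(X)}+\delta$ and $\Pr[Xa=0]\geqslant q^{-\rank(X)}-\delta$.
\end{lemma}

\begin{proof}
Take the least $e\in\mathbb Z^+$ with $q^e\geqslant t/\delta$, and let $\Omega$ consist of the vectors $(\Tr_{\F_{q^e}/\F}(\beta\alpha^i))_{0\leqslant i<t}$ for $\alpha,\beta\in\F_{q^e}$. Averaging over $\beta$ first, we see that the mean in (1) equals the probability that $\sum_iy_i\alpha^i=0$, which is at most $t/q^e$. For (2), write $\Pr[Xa=y]$ as the mean of $\psi(\xi^T(Xa-y))$ over $a$ and a uniformly random vector $\xi$. The event $\xi^TX=0$ has probability $q^{-\rank(X)}$, and (1) applies to all other $\xi$.
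\end{proof}

\subsection{Rank metric codes and scattered subspaces}

Let $\E/\F$ be an extension of degree $m$, and let $\Tr$ denote its trace, applied to vectors entry by entry. The rank support and the weight of $D\leqslant_\E\E^n$ are
$$\rsupp(D)=\{\Tr(c)\mid c\in D\}\leqslant_\F\F^n,\qquad \wt(D)=\dim_\F(\rsupp(D)).$$
Using a dual basis, one sees that this is the usual rank support, and that the weight of $\langle c\rangle_\E$ is the dimension of the $\F$-span of the entries of $c$. We write $d(C)$ for the least weight of a non-zero codeword of $C$. For $n\leqslant m$, an $[n,k]$ code satisfies $d(C)\leqslant n-k+1$, and it is MRD if equality holds. For $0<k<n\leqslant m$, a code is MRD if and only if its dual is MRD (see \cite{Del,Gab}). We define $r$-minimal rank metric codes as in Definition \ref{hamdef}, with $\chi$ replaced by $\rsupp$. The following criterion was proved for $r=1$ in \cite{BMN}.

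\begin{lemma}[{\cite[Theorem 4.4]{XKH}}]\label{crit}
Let $C\leqslant_\E\E^n$ have dimension $k\geqslant r+1$. Then $C$ is $r$-minimal if and only if every $(r+1)$-dimensional subcode of $C$ has weight at least $mr+1$.
\end{lemma}

A subspace $A\leqslant_\F\E^k$ is \emph{scattered} if any two $\F$-independent vectors of $A$ are $\E$-independent. Equivalently, $A\cap\lambda A=\{0\}$ for all $\lambda\in\E\setminus\F$. For $m\geqslant2$, this forces $\dim_\F(A)\leqslant km/2$, and in this paper we call $A$ \emph{maximum scattered} if it is scattered and equality holds (see \cite{BL}). We write $A^\star$ for the orthogonal complement of $A$ with respect to the non-degenerate $\F$-bilinear form $\Tr(u\cdot v)$.

\begin{lemma}\label{dict}
\textbf{(1)} Let $H\in\Mat_{h,n}(\E)$, $h<n$, have $\F$-independent columns with $\F$-span $A$, and let $C=\{c\in\E^n\mid Hc^T=0\}$. For $1\leqslant j\leqslant n$, we have $d(C)\geqslant j+1$ if and only if any $j$ $\F$-independent vectors of $A$ are $\E$-independent.

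\textbf{(2)} Let $G\in\Mat_{k,n}(\E)$ generate an $[n,k]$ code $C$, where $k\geqslant r+1$, and let $A=\{\gamma\in\E^k\mid\Tr(\gamma G)=0\}$. Then $C$ is $r$-minimal if and only if $\dim_\F(A\cap B)\leqslant m-1$ for every $(r+1)$-dimensional $B\leqslant_\E\E^k$.
\end{lemma}

\begin{proof}
\textbf{(1)} The non-zero vectors of weight at most $j$ are the vectors $\gamma Y$ with $0\neq\gamma\in\E^j$ and $Y\in\Mat_{j,n}(\F)$ of rank $j$. Such a vector lies in $C$ if and only if $(HY^T)\gamma^T=0$. As $Y$ varies, the columns of $HY^T$ run through all the $\F$-independent $j$-tuples in $A$.

\textbf{(2)} On $B$, the $\F$-linear map $\gamma\mapsto\Tr(\gamma G)$ has image $\rsupp(BG)$ and kernel $A\cap B$. Hence $\wt(BG)=m(r+1)-\dim_\F(A\cap B)$, and Lemma \ref{crit} applies.
\end{proof}

\subsection{Polynomials and computational conventions}

The number $q$, and every parameter described as fixed, is a constant. Codes and subspaces are given by bases. An extension field is part of the input and is given by an irreducible polynomial. Since the characteristic is fixed, irreducible polynomials of a prescribed degree over $\F$ or over $\E$ can be found in deterministic polynomial time (see \cite{Sho}).

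A \emph{quadratic system} is a finite set $\Phi\subseteq\F[x_1,\dots,x_s]$ of polynomials of degree at most $2$. It is \emph{satisfiable} if it has a common zero in $\{0,1\}^s$. Satisfiability is NP-complete, since a clause $\ell_1\vee\ell_2\vee\ell_3$ is expressed by the polynomials $y-(1-\ell_1)(1-\ell_2)$ and $y(1-\ell_3)$ in a new variable $y$. We say that it is NP-hard to distinguish one class of objects from another if some deterministic polynomial time algorithm sends satisfiable systems to the first class and unsatisfiable systems to the second.

\begin{lemma}\label{poly}
Fix $D\in\mathbb Z^+$.

\textbf{(1)} If $f\in\E[x_1,\dots,x_v]$ has degree at most $D$ and vanishes at every point of $\F^v$ with at most $D$ non-zero entries, then $f$ vanishes on $\F^v$.

\textbf{(2)} Let $m\geqslant(Dv^D+1)^D$. One can compute in polynomial time an $\F$-algebra homomorphism $\pi:\F[x_1,\dots,x_v]\to\E$ which is injective on the polynomials of degree at most $D$.
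\end{lemma}

\begin{proof}
\textbf{(1)} Reduce $f$ modulo all the $x_i^q-x_i$. If some monomial survives, set the variables that do not occur in it equal to $0$. What remains is a non-zero reduced polynomial in at most $D$ variables, so it takes a non-zero value at a point with entries in $\F$, a contradiction.

\textbf{(2)} Write $\E=\F(\theta)$ and $b=Dv^D+1$. Put $\pi(x_i)=\theta^{\omega_i}$, where $\omega_i=\sum_{j=1}^Di^jb^{j-1}$. A monomial $x_{i_1}\cdots x_{i_e}$ with $e\leqslant D$ is sent to $\theta^N$, where the digits of $N$ in base $b$ are the power sums $i_1^j+\dots+i_e^j$ for $1\leqslant j\leqslant D$. By Newton's identities, these integers determine the multiset $\{i_1,\dots,i_e\}$. Since $N<b^D\leqslant m$, distinct monomials have $\F$-independent images.
\end{proof}

\section{Matrix spaces with a rank gap}

All our reductions start from the following theorem. Its second part is stated over arbitrary extension fields, because we will apply it over a field of rational functions.

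\begin{theorem}\label{gap}
Fix $h\in\mathbb Z^+$. Given a quadratic system $\Phi$, one can compute in polynomial time an integer $t>h$ and a subspace $L\leqslant_\F\Mat_{t,t}(\F)$ such that the following two statements hold:

\textbf{(1)} If $\Phi$ is satisfiable, then $L$ contains a matrix of rank $1$;

\textbf{(2)} If $\Phi$ is unsatisfiable, then for every field $\K\supseteq\F$, every non-zero matrix in $\langle L\rangle_\K$ has rank greater than $h$.
\end{theorem}

\begin{proof}
After adding unused variables, we may assume that $s\geqslant h$. For a field $\K\supseteq\F$, consider the algebra $\K[x_1,\dots,x_s]/(x_i^2-x_i\mid1\leqslant i\leqslant s)$. It has the basis $x_S=\prod_{i\in S}x_i$, $S\subseteq\{1,\dots,s\}$. Let $\mathcal A_j$ be the span of the $x_S$ with $|S|\leqslant j$. Call a linear functional $\mu:\mathcal A_{4h}\to\K$ \emph{admissible} if
\begin{equation}\label{adm}
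\mu(fP)=0\quad\text{for all $f\in\Phi$ and $P\in\mathcal A_{4h-2}$},
\end{equation}
and associate with it the matrix $M(\mu)=(\mu(x_{S\cup T}))_{|S|,|T|\leqslant2h}$. Its size $t$ satisfies $t\geqslant s+1>h$. Let $L$ be the space of these matrices for $\K=\F$. Condition (\ref{adm}) is a linear system over $\F$ of polynomial size. Hence $L$ can be computed in polynomial time, and $\langle L\rangle_\K$ consists of the matrices of the admissible functionals over $\K$.

\textbf{(1)} Evaluation at a common zero of $\Phi$ in $\{0,1\}^s$ is admissible, and its matrix has rank $1$.

\textbf{(2)} Suppose that $\mu\neq0$ is admissible and $\rank(M(\mu))\leqslant h$. We show that $\Phi$ is satisfiable. First, choose $S$ of least size $e$ with $\mu(x_S)\neq0$. For $T,T'\subseteq S$ of size $\lfloor e/2\rfloor$, the entry of $M(\mu)$ in row $T$ and column $S\setminus T'$ is non-zero if and only if $T=T'$. Therefore $e\leqslant\binom{e}{\lfloor e/2\rfloor}\leqslant h$.

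Next, let $\rho_j$ be the rank of the symmetric form $(P,Q)\mapsto\mu(PQ)$ on $\mathcal A_j$. Since $e\leqslant h$, we have
$$1\leqslant\rho_h\leqslant\rho_{h+1}\leqslant\dots\leqslant\rho_{2h}\leqslant h,$$
so $\rho_j=\rho_{j+1}$ for some $h\leqslant j\leqslant2h-1$. Let $V$ be the quotient of $\mathcal A_{j+1}$ by the radical of the form. Then $V\neq\{0\}$, and $V$ carries the non-degenerate form $\langle[P],[Q]\rangle=\mu(PQ)$. This form has rank $\rho_j=\dim_\K(V)$ on the image of $\mathcal A_j$, so $\mathcal A_j$ maps onto $V$.

For $P\in\mathcal A_j$, put $X_i[P]=[x_iP]$. For all $P,Q\in\mathcal A_j$, we have
$$\langle[x_iP],[Q]\rangle=\mu(x_iPQ)=\langle[P],[x_iQ]\rangle.$$
This shows that $X_i$ is a well defined self-adjoint operator on $V$. It follows that
$$\langle X_iX_l[P],[Q]\rangle=\langle[x_lP],[x_iQ]\rangle=\mu(x_ix_lPQ).$$
Hence the $X_i$ commute and are idempotent. Moreover, for $f\in\Phi$, we have $\langle f(X_1,\dots,X_s)[P],[Q]\rangle=\mu(fPQ)=0$ by (\ref{adm}), since $2j\leqslant4h-2$. Thus $f(X_1,\dots,X_s)=0$. Commuting idempotents on a non-zero space have a common eigenvector, and its eigenvalues form a common zero of $\Phi$ in $\{0,1\}^s$.
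\end{proof}

\begin{remark}\label{gapcredit}
The last part of the proof is the flat extension argument of Curto and Fialkow \cite{CF}. Rank gaps of this kind originate in the work of Khot and Saket \cite{KS}, and were obtained from moment matrices by Guruswami, Ren and Tang \cite{GRT}. We have included a proof because we need the statement over all fields $\K$.
\end{remark}

The next proposition is a version of the principle that a locally linearly dependent space of operators contains an operator of small rank (see \cite{BS}).

\begin{proposition}\label{local}
Let $\K=\F(z_0,z_1,\dots,z_t)$ be a rational function field, and let $z=(z_1,\dots,z_t)^T$. Let $L\leqslant_\F\Mat_{t,t}(\F)$ be such that every non-zero matrix in $\langle L\rangle_\K$ has rank at least $h$. If $(X_1,y_1),\dots,(X_h,y_h)\in L\oplus\F^t$ are $\F$-independent, then the vectors $\varphi_i=X_iz+z_0y_i\in\K^t$, $1\leqslant i\leqslant h$, are $\K$-independent.
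\end{proposition}

\begin{proof}
Suppose that $\sum_ic_i\varphi_i=0$, where the $c_i\in\K$ are not all zero. Then $V=\langle\varphi_1,\dots,\varphi_h\rangle_\K$ has dimension at most $h-1$. Put $X=\sum_ic_iX_i\in\langle L\rangle_\K$. For $1\leqslant l\leqslant t$, differentiating the relation with respect to $z_l$ shows that the $l$-th column of $X$ equals $-\sum_i(\partial c_i/\partial z_l)\varphi_i$, which lies in $V$. Hence $\rank(X)\leqslant h-1$, and so $X=0$. The relation now reads $z_0\sum_ic_iy_i=0$. Thus $\sum_ic_i(X_i,y_i)=0$, which is impossible since $\F$-independent tuples over $\F$ remain independent over $\K$.
\end{proof}

\section{Recognition with respect to Hamming metric}

In this section, all codes are $\F$-subspaces of $\F^n$.

\subsection{Minimal codes and strong blocking sets}

We prove a gap statement, which handles several properties at once. Evaluating a matrix space on a product of two copies of a code is a device used for the minimum distance problem in \cite{AK,BGR}. Here we add a linear term, which turns a matrix of rank one into a pair of nested supports.

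\begin{theorem}\label{ham}
Fix $\varepsilon>0$ and $r\in\mathbb Z^+$. Among codes of dimension at least $r+1$, it is NP-hard to distinguish non-minimal codes from $\varepsilon$-balanced codes.
\end{theorem}

\begin{proof}
Put $\delta=\min\{\varepsilon/3,1/(2q)\}$, and choose $h\geqslant r$ with $q^{-h}\leqslant\varepsilon/3$. Given $\Phi$, compute $t$ and $L$ by Theorem \ref{gap}, and $\Omega\subseteq\F^t$ by Lemma \ref{small}. For $(X,y)\in L\oplus\F^t$, define the word
$$c(X,y)=\bigl(a\cdot(Xb+y)\bigr)_{(a,b)\in\Omega\times\Omega},$$
and let $C$ be the code formed by these words. Since $\delta<1$, we have $c(0,y)\neq0$ for $y\neq0$. Hence $\dim_\F(C)\geqslant t\geqslant r+1$.

First, suppose that $\Phi$ is satisfiable, and let $uv^T\in L$ have rank $1$. At the position $(a,b)$, the words $c(uv^T,0)$ and $c(0,u)$ have the entries $(a\cdot u)(b\cdot v)$ and $a\cdot u$, respectively. So the support of the first word is contained in that of the second. By (2) of Lemma \ref{small}, each of $a\cdot u$ and $b\cdot v$ vanishes with a probability between $1/(2q)$ and $3/(2q)<1$. Hence the first support is non-empty and the inclusion is strict, which shows that $C$ is not minimal.

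Second, suppose that $\Phi$ is unsatisfiable, and let $(X,y)\neq(0,0)$. Averaging over $a$ first, we obtain
$$|\bias(c(X,y))|\leqslant\delta+\Pr_{b\in\Omega}[Xb+y=0].$$
If $X=0$, then the probability is $0$. Otherwise, $\rank(X)>h$, and the probability is at most $q^{-h}+\delta$. In both cases, the bias has absolute value at most $\varepsilon$.
\end{proof}

A set of points of a projective space is a \emph{strong $r$-blocking set} if it meets every subspace of codimension $r$ in a spanning set of that subspace. A code of dimension at least $r+1$ is $r$-minimal if and only if the non-zero columns of a generator matrix form such a set (see \cite{ABN,TQLZ} for $r=1$ and \cite[Example 3.2]{XKH} in general). A code satisfies the \emph{Ashikhmin--Barg condition} if its least and greatest non-zero weights have ratio greater than $(q-1)/q$. Such a code is minimal (see \cite{AB}).

\begin{corollary}\label{hamcor}
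For every fixed $r\in\mathbb Z^+$, each of the following three problems is coNP-complete:

\textbf{(1)} Deciding whether a code over $\F$ is $r$-minimal;

\textbf{(2)} Deciding whether a set of points over $\F$ is a strong $r$-blocking set;

\textbf{(3)} Deciding whether a code over $\F$ satisfies the Ashikhmin--Barg condition.
\end{corollary}

\begin{proof}
A negative answer is certified by two subcodes, by one subspace, and by two codewords, respectively. For hardness, apply Theorem \ref{ham} with $\varepsilon=q^{-r-1}/4$. Parts (1) and (2) then follow from Lemma \ref{bal}. By (\ref{suppsize}), the ratio of the extreme weights of an $\varepsilon$-balanced code is at least $1-4\varepsilon>1-1/q$, which gives (3).
\end{proof}

\begin{remark}
By \cite{BDGP}, a ternary linear code is trifferent if and only if it is minimal. Hence recognizing linear trifferent codes from a generator matrix is coNP-complete as well.
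\end{remark}

\subsection{Intersecting codes}

For $q=2$, the next theorem is contained in Corollary \ref{hamcor}. For $q>2$, a non-minimal code may well be intersecting, and we need another construction.

\begin{theorem}\label{inter}
Deciding whether a code over $\F$ is intersecting is coNP-complete.
\end{theorem}

\begin{proof}
Two codewords certify a negative answer. For hardness, compute $t$ and $L$ by Theorem \ref{gap} with $h=1$. Let $\mathcal P$ be the space of polynomial functions $\F^t\to\F$ of degree at most $q-1$, and let $\Lambda$ be the set of vectors in $\F^t$ with at most $q$ non-zero entries. Choose bases $(\xi_i)$ and $(\zeta_i)$ of the dual spaces of $L$ and $\mathcal P$. We encode $(X,g)\in L\oplus\mathcal P$ by the list of the following values:
\begin{itemize}
\item[(i)] all $\xi_i(X)$ and all $\xi_i(X)+\xi_j(X)$ with $i\neq j$;
\item[(ii)] all $\zeta_i(g)$ and all $\zeta_i(g)+\zeta_j(g)$ with $i\neq j$;
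\item[(iii)] all $(a^TX)_j+g(a)$ with $a\in\Lambda$ and $1\leqslant j\leqslant t$.
\end{itemize}
The encoding is linear and injective, and its image $C$ has polynomial length. It suffices to show that $C$ fails to be intersecting if and only if $L$ contains a matrix of rank $1$.

If $uv^T\in L$ has rank $1$, put $g(a)=1-(a\cdot u)^{q-1}$. Then $(uv^T,0)$ and $(0,g)$ are encoded by non-zero words with disjoint supports.

Conversely, consider two non-zero words with disjoint supports. We note that any two non-zero $X,X'\in L$ are both non-zero at some position in (i). Indeed, choose $i,j$ with $\xi_i(X)\neq0$ and $\xi_j(X')\neq0$. If neither $\xi_i$ nor $\xi_j$ is such a position, then $\xi_i+\xi_j$ is. The same holds for (ii). Hence the two messages have the form $(X,0)$ and $(0,g)$ with $X\neq0$ and $g\neq0$. By (iii), each polynomial $(a^TX)_j\,g(a)$ vanishes on $\Lambda$. It has degree at most $q$, so it vanishes on $\F^t$ by (1) of Lemma \ref{poly}. Thus $g$ is supported on $\{a\mid a^TX=0\}$, a set of size $q^{t-\rank(X)}$. On the other hand, a non-zero function of degree at most $q-1$ on $\F^t$ is non-zero at $q^{t-1}$ or more points, by the minimum distance of generalized Reed--Muller codes (see \cite{KLP}). Therefore $\rank(X)=1$.
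\end{proof}

\section{Recognition with respect to rank metric}

From now on, codes are $\E$-subspaces of $\E^n$, and the extension $\E/\F$ of degree $m$ belongs to the input unless we say otherwise.

\subsection{MRD codes and Sidon spaces}

The following theorem underlies the hardness results for codes and scattered subspaces in this section. The parameter $c$ will be needed in Section 5.2.

\begin{theorem}\label{core}
Fix $h\geqslant2$ and $c\in\mathbb Z^+$. Given a quadratic system $\Phi$, one can compute in polynomial time integers $n>h$ and $m\geqslant cn+2$, a field $\E$ of degree $m$ over $\F$, and an $n$-dimensional subspace $A\leqslant_\F\E^h$ with $\langle A\rangle_\E=\E^h$, such that the following two statements hold:

\textbf{(1)} If $\Phi$ is satisfiable, then $A$ is not scattered;

\textbf{(2)} If $\Phi$ is unsatisfiable, then any $h$ $\F$-independent vectors of $A$ are $\E$-independent. In particular, $A$ is scattered.
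\end{theorem}

\begin{proof}
Compute $t>h$ and $L$ by Theorem \ref{gap}, and put $n=\dim_\F(L)+t$. Take indeterminates $z_0$ and $z=(z_1,\dots,z_t)^T$, together with an $h\times t$ matrix $W$ of further indeterminates. For $(X,y)\in L\oplus\F^t$, put
$$\Psi(X,y)=W(Xz+z_0y).$$
This is a vector of $h$ quadratic polynomials, and $\Psi$ is $\F$-linear and injective. Choose $m\geqslant cn+2$ of polynomial size and large enough for (2) of Lemma \ref{poly} with $D=2h$, and let $\pi$ be the resulting homomorphism. Define
$$A=\{\pi(\Psi(X,y))\mid(X,y)\in L\oplus\F^t\}\leqslant_\F\E^h.$$
Then $\dim_\F(A)=n$. The determinant of $h$ vectors in the image of $\Psi$ has degree at most $2h$, so it is non-zero if and only if its image under $\pi$ is non-zero. In particular, the vectors $\Psi(0,e_1),\dots,\Psi(0,e_h)$, where the $e_i$ are unit vectors, show that $\langle A\rangle_\E=\E^h$.

\textbf{(1)} Let $uv^T\in L$ have rank $1$. Then $\Psi(uv^T,0)=(v\cdot z)Wu$ and $\Psi(0,u)=z_0Wu$. Their images under $\pi$ are $\F$-independent vectors of $A$, and both are $\E$-multiples of $\pi(W)u$.

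\textbf{(2)} Let $(X_1,y_1),\dots,(X_h,y_h)$ be $\F$-independent. By Theorem \ref{gap} and Proposition \ref{local}, the $t\times h$ matrix $Z$ with the columns $X_iz+z_0y_i$ has a non-zero minor of order $h$. This minor is obtained from $\det(WZ)$ by giving the entries of $W$ suitable values in $\{0,1\}$. Hence $\det(WZ)\neq0$, and so $\pi(\det(WZ))\neq0$. This is the required independence. Since $n>h\geqslant2$, any two $\F$-independent vectors of $A$ extend to $h$ such vectors, so $A$ is scattered.
\end{proof}

\begin{corollary}\label{mrd}
Fix $h\geqslant2$, and consider codes of length $n\leqslant m$.

\textbf{(1)} Among $[n,n-h]$ codes, it is NP-hard to distinguish codes of distance $2$ from MRD codes, which have distance $h+1$.

\textbf{(2)} Deciding whether an $[n,n-h]$ code is MRD is coNP-complete, and so is deciding whether an $[n,h]$ code is MRD.
\end{corollary}

\begin{proof}
\textbf{(1)} Take $A$ from Theorem \ref{core} with $c=1$, and let the columns of $H$ be an $\F$-basis of $A$. Then $H$ has rank $h$, so it is a parity-check matrix of an $[n,n-h]$ code $C$. By (1) of Lemma \ref{dict}, we have $d(C)=2$ if $\Phi$ is satisfiable, and $d(C)=h+1$ otherwise.

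\textbf{(2)} A codeword of small weight certifies that a code is not MRD. Hardness follows from (1) and duality.
\end{proof}

\begin{remark}
The bound $h\geqslant2$ is sharp, since an $[n,1]$ code with $n\leqslant m$ is MRD if and only if the entries of a generator are $\F$-independent. Corollary \ref{mrd} has no Hamming metric counterpart: an $[n,h]$ code can be tested for the MDS property by computing $\binom nh$ minors. Part (1) also shows that, unless $\mathrm P=\mathrm{NP}$, the minimum rank distance cannot be approximated within any constant factor even for codes of bounded redundancy. Our codes have $n<m$, and we do not determine the complexity of the square case $n=m$.
\end{remark}

A subspace $S\leqslant_\F\E$ is a \emph{Sidon space} if $ab=cd$ with non-zero $a,b,c,d\in S$ implies that $\{a\F,b\F\}=\{c\F,d\F\}$. By \cite{RRT}, these spaces generate the full length cyclic orbit codes of optimal distance.

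\begin{proposition}\label{sidon}
Deciding whether a subspace $S\leqslant_\F\E$ is a Sidon space is coNP-complete.
\end{proposition}

\begin{proof}
Four elements certify a negative answer. Take $L$ from Theorem \ref{gap} with $h=1$. Let $L'$ be the space of $2t\times t$ matrices whose upper and lower halves both lie in $L$. With a further vector $w$ of $2t$ indeterminates, put
$$S_0=\{w\cdot(Yz+z_0y)\mid Y\in L',\ y\in\F^{2t}\}.$$
Let $S=\pi(S_0)$, where $\pi$ is given by (2) of Lemma \ref{poly} with $D=4$. Then it suffices to examine the equation $ab=cd$ in $S_0$.

Suppose that $uv^T\in L$ has rank $1$. Put $\ell=v\cdot z$, $\ell_1=w\cdot(u,0)$ and $\ell_2=w\cdot(0,u)$. Then $(\ell_1\ell)(\ell_2z_0)=(\ell_2\ell)(\ell_1z_0)$ is a non-trivial relation among four elements of $S_0$.

Now suppose that $L$ contains no matrix of rank $1$. Then neither does $L'$. A non-zero element of $S_0$ is a bilinear form in $w$ and $(z_0,z)$, and it is reducible only if its matrix $(y\mid Y)$ has rank $1$, which forces $Y=0$. Let $ab=cd$. If one of the four elements is irreducible, then it is proportional to an element on the other side, and the relation is trivial. Otherwise, cancelling $z_0^2$ leaves an equality between two products of linear forms in $w$, and the relation is trivial by unique factorization.
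\end{proof}

\subsection{$r$-Minimal codes}

We now determine the complexity of $r$-minimality in each dimension. The idea is to pad the subspace of Theorem \ref{core} until the threshold $m$ in (2) of Lemma \ref{dict} is reached exactly when scatteredness fails.

\begin{theorem}\label{rmin}
Fix $r\in\mathbb Z^+$. For the problem of deciding whether an $[n,k]$ rank metric code is $r$-minimal, the following three statements hold:

\textbf{(1)} For $k\leqslant r+1$, it can be solved in polynomial time;

\textbf{(2)} For every fixed $k\geqslant r+2$, it is coNP-complete;

\textbf{(3)} For fixed $m$ and arbitrary $k$, it can be solved in polynomial time.
\end{theorem}

\begin{proof}
\textbf{(1)} Every code of dimension $k\leqslant r$ is $r$-minimal. For $k=r+1$, Lemma \ref{crit} only asks whether $\wt(C)\geqslant mr+1$.

\textbf{(2)} Two subcodes certify a negative answer. For hardness, apply Theorem \ref{core} with $h=2$ and $c=r$. Call the resulting subspace $A_0$, and let $n_0$ be its dimension, so that $m\geqslant rn_0+2$. By appending zeros, we regard $A_0$ as a subspace of $\E^{k-r}$. Choose $T_1,\dots,T_r\leqslant_\F\E$ such that
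\begin{equation}\label{pad}
\dim_\F(T_i)\geqslant n_0\ \ \text{for all $i$},\qquad\sum_{i=1}^r\dim_\F(T_i)=m-2.
\end{equation}
Put $T=T_1\oplus\dots\oplus T_r\leqslant_\F\E^r$ and $A=A_0\oplus T\leqslant_\F\E^k$. Let the columns of $G$ be an $\F$-basis of $A^\star$, so that $A=\{\gamma\mid\Tr(\gamma G)=0\}$. Each of $A_0,T_1,\dots,T_r$ has dimension less than $m$, so $A$ contains no non-zero $\E$-subspace. Hence $G$ has rank $k$. Let $C$ be the code generated by $G$. We show that $C$ is $r$-minimal if and only if $A_0$ is scattered.

First, suppose that some $1$-dimensional $P\leqslant_\E\E^{k-r}$ satisfies $\dim_\F(A_0\cap P)\geqslant2$. Then $B=P\oplus\E^r$ has dimension $r+1$, and $\dim_\F(A\cap B)\geqslant m$ by (\ref{pad}). By (2) of Lemma \ref{dict}, $C$ is not $r$-minimal.

Second, suppose that $A_0$ is scattered, and let $B\leqslant_\E\E^k$ have dimension $r+1$. Let $B_1\leqslant_\E\E^r$ be the image of $B$ under the projection onto the last $r$ coordinates, and let $B_0\leqslant_\E\E^{k-r}$ be the kernel of this projection on $B$. Then $\dim_\E(B_0)\geqslant1$, and
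$$\dim_\F(A\cap B)\leqslant\dim_\F(A_0\cap B_0)+\dim_\F(T\cap B_1).$$
If $\dim_\E(B_0)=1$, then the right hand side is at most $1+(m-2)$. If $\dim_\E(B_0)\geqslant2$, then $B_1\neq\E^r$, so $B_1$ meets some coordinate axis, say the $i$-th, only in $0$. Then $T\cap B_1$ meets the summand $T_i$ only in $0$, and the right hand side is at most $n_0+(m-2-\dim_\F(T_i))\leqslant m-2$. By (2) of Lemma \ref{dict}, $C$ is $r$-minimal.

\textbf{(3)} We may assume that $k\geqslant r+1$. Compute $A$ as in (2) of Lemma \ref{dict}. The code fails to be $r$-minimal if and only if there are an $m$-dimensional $T\leqslant_\F\E^{r+1}$ and an injective $\E$-linear map $f:\E^{r+1}\to\E^k$ with $f(T)\subseteq A$. The number of subspaces $T$ is a constant. For each of them, the $\E$-linear maps $f$ with $f(T)\subseteq A$ form an $\F$-space, of which we compute a basis $f_1,\dots,f_v$. The maximal minors of $\sum_ix_if_i$ have degree at most $r+1$ in $x_1,\dots,x_v$. By (1) of Lemma \ref{poly}, the space contains an injective map if and only if some combination of at most $r+1$ basis elements is injective. There are only polynomially many such combinations.
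\end{proof}

\begin{remark}
For $r=1$, Theorem \ref{rmin} says that minimality is easy in dimension $2$ and coNP-complete in dimension $3$. With respect to Hamming metric, in contrast, a code over $\F$ of fixed dimension has only a bounded number of subcodes.
\end{remark}

\subsection{Maximum scattered subspaces}

The subspaces in Theorem \ref{core} are small, and one might hope that subspaces of the largest possible dimension are rigid enough to be recognized quickly. The next theorem shows that they are as varied as arbitrary scattered subspaces. Linearity over an auxiliary field has also been used to construct evasive subspaces by Giannoni in \cite{Gia}, and rescaling coordinates to keep a minor non-zero is a familiar step in reductions from Hamming metric (see \cite{GZ,GJV}).

\begin{theorem}\label{embed}
Suppose that $m\geqslant2$. Given $A\leqslant_\F\E^k$, one can compute in polynomial time an $\E$-vector space $V$, an injective $\E$-linear map $\iota:\E^k\to V$ and a subspace $U\leqslant_\F V$ such that the following two statements hold:

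\textbf{(1)} $\dim_\F(U)=\frac12\dim_\F(V)$ and $U\cap\iota(\E^k)=\iota(A)$;

\textbf{(2)} $U$ is scattered if and only if $A$ is scattered.
\end{theorem}

\begin{proof}
Let $\K=\E(\eta)$ have degree $k^2m^2+1$ over $\E$. Put $I=\{1,\dots,k\}\times\mathbb Z/m\mathbb Z$, and fix a bijection $\omega:I\to\{1,\dots,km\}$. We make $\K^I$ into an $\E$-vector space by
$$(\lambda\ast x)_{i,j}=\lambda^{q^j}x_{i,j}\qquad(\lambda\in\E).$$
This action commutes with the usual multiplication by $\K$, and $(\lambda\ast x)\cdot x'=x\cdot(\lambda\ast x')$. Define $\kappa:\E^k\to\K^I$ by $\kappa(u)_{i,j}=u_i^{q^j}$. Then $\kappa(\lambda u)=\lambda\ast\kappa(u)$ and $\kappa(u)\cdot\kappa(u')=\Tr(u\cdot u')$. Since the trace form is non-degenerate, $\kappa$ sends an $\F$-basis of $\E^k$ to a $\K$-basis of $\K^I$. For $B\leqslant_\F\E^k$, write $\widetilde B=\langle\kappa(B)\rangle_\K$. It follows that $B\mapsto\widetilde B$ preserves dimensions and intersections, that $\widetilde{\lambda B}=\lambda\ast\widetilde B$ and $\widetilde B\cap\kappa(\E^k)=\kappa(B)$, and that $\widetilde{B^\star}$ is orthogonal to $\widetilde B$.

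Define the $\K$-linear map $\tau:\K^I\to\K^I$ by $\tau(x)_{i,j}=\eta^{\omega(i,j)}x_{i,j+1}$. Now put $V=\K^I\oplus\K^I$ with the action $\ast$, put $\iota(u)=(\kappa(u),0)$, and put
$$U=\{(a+\tau(w),w)\mid a\in\widetilde A,\ w\in\widetilde{A^\star}\}.$$
All these objects, together with an $\E$-basis of $V$, can be computed in polynomial time.

\textbf{(1)} We have $\dim_\K(U)=\dim_\F(A)+\dim_\F(A^\star)=km=\frac12\dim_\K(V)$. The second assertion follows from $\widetilde A\cap\kappa(\E^k)=\kappa(A)$.

\textbf{(2)} The ``only if'' part follows from (1). Suppose that $A$ is scattered. Let $\lambda\in\E\setminus\F$, and suppose that both $x=(a+\tau(w),w)$ and $\lambda\ast x$ lie in $U$. We have to show that $x=0$. Put $N=A^\star\cap\lambda^{-1}A^\star$. Comparing second components, we get $w\in\widetilde N$. Comparing first components, we get
\begin{equation}\label{first}
\lambda\ast\tau(w)-\tau(\lambda\ast w)=a'-\lambda\ast a\quad\text{for some $a'\in\widetilde A$}.
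\end{equation}
Every $w'\in\widetilde N$ is orthogonal to the right hand side of (\ref{first}), because both $w'$ and $\lambda\ast w'$ lie in $\widetilde{A^\star}$. Hence $\beta(w',w)=0$ for all $w'\in\widetilde N$, where
$$\beta(w',w)=\sum_{(i,j)\in I}\eta^{\omega(i,j)}\,\delta_{i,j}\,w'_{i,j}\,w_{i,j+1},\qquad\delta_{i,j}=(\lambda-\lambda^q)^{q^j}\in\E\setminus\{0\}.$$

We claim that $\beta$ is non-degenerate on $\widetilde N$. We may assume that $\nu=\dim_\F(N)\geqslant1$. Let the rows of $P$ be the images under $\kappa$ of an $\F$-basis of $N$. Then $P$ has entries in $\E$ and has rank $\nu$. Its column $(i,j+1)$ is obtained from its column $(i,j)$ by raising all entries to the $q$-th power. By the Cauchy--Binet formula, the Gram determinant of $\beta$ on the rows of $P$ equals
\begin{equation}\label{binet}
\sum_{J\subseteq I,\ |J|=\nu}\det(P_J)^{q+1}\Bigl(\prod_{(i,j)\in J}\delta_{i,j}\Bigr)\eta^{\omega(J)},\qquad\text{where }\omega(J)=\sum_{(i,j)\in J}\omega(i,j).
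\end{equation}
The non-zero terms correspond to the bases $J$ of the column matroid of $P$. Since $\omega$ is injective, exactly one basis has minimum weight. Thus (\ref{binet}) is the value at $\eta$ of a non-zero polynomial over $\E$ of degree at most $k^2m^2<[\K:\E]$, and so it is non-zero. This proves the claim.

It follows that $w=0$. By (\ref{first}), both $a$ and $\lambda\ast a$ lie in $\widetilde A$. Since $A\cap\lambda^{-1}A=\{0\}$, we conclude that $a=0$, and hence $x=0$.
\end{proof}

\begin{corollary}\label{maxsc}
\textbf{(1)} For $m\geqslant2$, every scattered subspace of $\E^k$ is the intersection of $\E^k$ with a maximum scattered subspace of some larger $\E$-vector space.

\textbf{(2)} Deciding whether a subspace $U\leqslant_\F\E^k$ is maximum scattered is coNP-complete, where $k$ is part of the input.
\end{corollary}

\begin{proof}
Part (1) is contained in Theorem \ref{embed}. For (2), the dimension can be checked directly, and two vectors certify that $U$ is not scattered. Hardness follows by applying Theorem \ref{embed} to the subspace given by Theorem \ref{core} with $h=2$ and $c=1$.
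\end{proof}

\begin{remark}
Suppose that the maximum scattered subspaces were classified by a list of parametrized families, such that the parameters of each member have polynomial size, can be checked efficiently, and allow the member to be built efficiently. Then the parameters, together with an equivalence, would certify that a given subspace is maximum scattered. By Corollary \ref{maxsc}, no such list covers all $k$ and $m$ unless $\mathrm{NP}=\mathrm{coNP}$. This says nothing about a fixed $k$, and in particular it leaves the classification of scattered polynomials untouched.
\end{remark}

\end{document}
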